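\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\tA{\mathsf{A}}
\def\tB{\mathsf{B}}
\def\tC{\mathsf{C}}
\def\Tcal{\mathcal{T}}
\def\cl{\mathrm{closed}}
\def\op{\mathrm{open}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\sgn}{sgn}

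\begin{document}

\title{Winding numbers in the Brauer loop model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 82B20. Secondary: 60K35, 82B23, 16T25}
\keywords{Loop model with crossings, Brauer algebra, Yang--Baxter equation, Goldstone phase, winding number}

\begin{abstract}
The Brauer loop model is a model of fully packed loops with crossings on the square lattice. It has been predicted to be critical for all loop weights $0<n<2$. We prove, for the Yang--Baxter weights with arbitrary row and column rapidities, that it has no Gibbs measure with exponentially small loops: the trajectory through a given point reaches distance $r$ with probability at least $c\,r^{-n/(2-n)}$. This follows from an exact identity that holds in every rectangle and for every boundary condition. We also compute the law of the winding number of a loop around one of its points, in any Gibbs measure without infinite trajectories. This law does not depend on the rapidities, and its tail exponent $n/(2-n)$ is the exponent of the logarithmic decay predicted for the Goldstone phase. The proofs use a derivation that annihilates a product of Yang--Baxter elements.
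\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We study the \emph{Brauer loop model}. Each cell of the square grid receives one of the three tiles in Figure~\ref{fig:tiles}. The tiles join up into curves, and each closed curve contributes a factor $n>0$. When the crossing tile is forbidden, this is the loop representation of the random-cluster model with $q=n^2$. When $n=1$, the tiles are independent and it is the Lorentz mirror model. Nienhuis and Rietman~\cite{NR} found tile weights that satisfy the Yang--Baxter equation. All three of these weights can be positive exactly when $n<2$.

The problem that motivates us is whether the model is critical for $0<n<2$. Martins, Nienhuis, and Rietman~\cite{MNR} predicted that it is, on the basis of a Bethe ansatz available for integer $n$. Jacobsen, Read, and Saleur~\cite{JRS} argued that crossings drive the whole range $n<2$ into a \emph{Goldstone phase}, in which correlations decay only logarithmically. Specifically, two points at distance $r$ are expected~\cite{NSSO} to lie on the same loop with probability of order $(\log r)^{-2\alpha}$, where
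\begin{equation}\label{eq:alpha}
\alpha:=\frac{n}{2-n}.
\end{equation}
For $n\neq1$ in this range, to our knowledge, it was not even known that loops fail to be exponentially small. The tiles are dependent, and no positive association is available.

We rule out exponential decay for all $0<n<2$ at the Yang--Baxter weights (Theorem~\ref{thm:large}). We also show that $\alpha$ is the exact tail exponent of the winding number of a loop (Theorem~\ref{thm:law}). We do not prove the predicted logarithmic decay in the distance, and we do not exclude infinite trajectories; see Section~\ref{sec:open}.

Our approach has a parallel in Galashin's work~\cite{Gal} on the stochastic colored six-vertex model. He identifies connection probabilities with the coefficients of a product of Yang--Baxter elements in the Hecke algebra~\cite{LLT}. Algebraic properties of the factors then give linear relations between probabilities of nonlocal events, and these relations are solved by induction. Our argument can be phrased in similar terms for the Brauer algebra. The property we use is different from the exchange relation of~\cite{Gal}: each factor is annihilated by a derivation (Lemma~\ref{lemma:kernel}). The resulting relations turn out to be triangular with respect to the winding number.

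\begin{figure}[ht]
\begin{tikzpicture}[scale=1.5]
\foreach \x in {0,2.8,5.6}{\draw[black!50,dashed] (\x,0) rectangle (\x+1,1);}
\draw[line width=1.5pt] (0,0.5) arc (-90:0:0.5);
\draw[line width=1.5pt] (0.5,0) arc (180:90:0.5);
\draw[line width=1.5pt] (2.8,0.5) arc (90:0:0.5);
\draw[line width=1.5pt] (3.3,1) arc (180:270:0.5);
\draw[line width=1.5pt] (5.6,0.5)--(6.6,0.5);
\draw[line width=1.5pt] (6.1,0)--(6.1,1);
\node at (0.5,1.25) {$\tA$};
\node at (3.3,1.25) {$\tB$};
\node at (6.1,1.25) {$\tC$};
\node at (0.5,-0.35) {$1-u$};
\node at (3.3,-0.35) {$u$};
\node at (6.1,-0.35) {$\left(1-\frac n2\right)u(1-u)$};
\end{tikzpicture}
\caption{\label{fig:tiles}The three tiles and their weights. In the cell $(i,j)$ we take $u=y_j-x_i$.}
\end{figure}

\subsection{Brauer loop model}
The \emph{cell} $(i,j)\in\Z^2$ is the unit square centered at $(i,j)$. The midpoints of the sides of cells are called \emph{ports}. The tile $\tA$ joins the left port of a cell to the top port, and the bottom port to the right port, by quarter circles. The tile $\tB$ joins left to bottom and top to right in the same way. The \emph{crossing} $\tC$ joins opposite ports by straight segments. A \emph{configuration} $\omega$ assigns a tile to each cell. It determines a family of $C^1$ curves called \emph{trajectories}, and each port lies on exactly one of them.

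Throughout, we fix $0<n<2$, define $\alpha$ by~\eqref{eq:alpha}, and fix real \emph{rapidities} $(x_i)_{i\in\Z}$ and $(y_j)_{j\in\Z}$ such that
\[
u_{i,j}:=y_j-x_i\in(0,1)\quad\text{for all $i,j$.}
\]
In the cell $(i,j)$, the tiles have the weights shown in Figure~\ref{fig:tiles} with $u=u_{i,j}$. The \emph{isotropic} case $u_{i,j}=\frac12$ corresponds to weights proportional to $4:4:(2-n)$.

Let $D$ be a rectangle made of cells. A \emph{boundary condition} $\xi$ is a partial matching of the ports on $\partial D$. For a configuration $\omega$ in $D$, let $\wt(\omega)$ be the product of its tile weights. Let $\ell(\omega)$ be the number of closed curves obtained after joining the ports matched by $\xi$. We set
\[
\P^\xi_D(\omega):=\frac1{Z^\xi_D}\,n^{\ell(\omega)}\wt(\omega),
\]
where $Z_D^\xi$ is the normalizing constant.

\begin{definition}\label{dfn:gibbs}
A probability measure $\P$ on configurations in the plane is a \emph{Gibbs measure} if, for every rectangle $D$, its marginal on $D$ is a convex combination of the measures $\P^\xi_D$.
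\end{definition}
\noindent This class contains the measures satisfying the usual DLR condition. It also contains all weak limits of the model on growing rectangles or tori. No translation invariance is assumed.

\subsection{Large loops}
Define numbers $\Phi_0,\Phi_1,\dots$ by
\begin{equation}\label{eq:Phi}
\sum_{k\geq0}\Phi_kz^k=\frac12+\frac12\left(\frac{1+z}{1-z}\right)^{1+\alpha}.
\end{equation}
Thus $\Phi_0=1$, $\Phi_1=1+\alpha$, and $\Phi_2=(1+\alpha)^2$. The sequence is increasing (see Section~\ref{sec:sumrule}), and the singularity at $z=1$ gives
\begin{equation}\label{eq:Phi_asymp}
\Phi_k\sim\frac{(2k)^{\alpha}}{\Gamma(1+\alpha)}\quad\text{as $k\to\infty$.}
\end{equation}
Our first result is a consequence of Theorem~\ref{thm:main} below.

\begin{theorem}\label{thm:large}
For every Gibbs measure $\P$, every port $o$, and every integer $r\geq1$,
\[
\P(\text{the trajectory through $o$ reaches distance greater than $r$ from $o$})\geq\frac1{\Phi_r}.
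\]
In particular, there is no Gibbs measure in which the diameter of this trajectory has an exponential tail.
\end{theorem}

\begin{remark}
For $n\leq1$, the theorem shows that the trajectory has infinite expected length. For $n=1$, we have $\Phi_r=2r$, and the bound is of the same order as that of Kozma and Sidoravicius~\cite{KS} for the mirror model. Their proof compares the plane with a cylinder using independence of the tiles, so it does not apply to other values of $n$.
\end{remark}

\subsection{Main result: winding numbers}\label{sec:intro_main}
Reflection in the main diagonal preserves each tile, and it turns the model into one of the same form with the roles of $(x_i)$ and $(-y_j)$ exchanged. We may therefore assume from now on that $o$ is the midpoint of a vertical side. Let $D$ be a rectangle containing $o$ in its interior.

The \emph{arms} $\gamma^+$ and $\gamma^-$ follow the trajectory from $o$ to the right and to the left, respectively, until they return to $o$ or reach $\partial D$. Either both arms return to $o$, and we call $\omega$ \emph{closed}, or both reach $\partial D$, and we call $\omega$ \emph{open}. The \emph{sweep} $\sw(\gamma)$ of a curve $\gamma$ starting at $o$ is the total increment of $\arg(\gamma(t)-o)$.

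If $\omega$ is closed then $\sw(\gamma^+)=\pi w$ for an odd integer $w$, and we set
\[
K:=\frac{|w|+1}2.
\]
The loop $\gamma^+$ has winding numbers $\frac{w+1}2$ and $\frac{w-1}2$ around the top and bottom endpoints of the side containing $o$. Thus $K$ is the larger of their absolute values, and $\sgn(w)$ records at which endpoint it is attained. A simple loop has $K=1$.

If $\omega$ is open, we set
\[
\Delta:=\frac{\sw(\gamma^+)-\sw(\gamma^-)}{\pi},\qquad N:=\#\{j\in\Z\mid j\text{ is odd and }0<j<|\Delta|\}.
\]
The arms end at different points of $\partial D$, so $\Delta$ is not an odd integer. The number $N$ counts how many times one arm overtakes the other on the way around $o$. We write $\E[X;A]$ for the expectation of $X$ times the indicator of an event $A$.

\begin{theorem}\label{thm:main}
For every rectangle $D$ containing $o$ in its interior, and every boundary condition $\xi$,
\begin{equation}\label{eq:main}
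\E^\xi_D[\Phi_N;\ \op]=1.
\end{equation}
\end{theorem}
\noindent Equivalently, the probability of reaching $\partial D$ is the reciprocal of $\E^\xi_D[\Phi_N\mid\op]$. If $N$ is of order $\log r$ in a box of size $r$, as one expects of diffusive arms, then~\eqref{eq:Phi_asymp} suggests the predicted one-point decay $(\log r)^{-\alpha}$.

\begin{example}\label{ex:22}
Let $D=\{1,2\}\times\{1,2\}$ and let $o$ be the port between the two bottom cells. There is one closed configuration. It has $\tB$ in the cells $(1,1),(2,2)$ and $\tA$ in the other two. Replacing one of its tiles by a crossing gives four configurations with $N=1$, each with one loop fewer. All other configurations have $N=0$. Therefore
\[
\frac{\P^\xi_D(N=1)}{\P^\xi_D(\cl)}=\frac1n\left(1-\frac n2\right)\Big((1-u_{1,1})+(1-u_{2,2})+u_{1,2}+u_{2,1}\Big)=\frac1\alpha,
\]
because the rapidities cancel. Since $\Phi_1-\Phi_0=\alpha$, this is exactly~\eqref{eq:main}.
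\end{example}

For a configuration in the plane, $w$ and $K$ are defined whenever the trajectory through $o$ is closed. We set $K:=\infty$ if it is infinite.

\begin{theorem}\label{thm:law}
Let $\P$ be a Gibbs measure.
\begin{enumerate}
\item[\textup{(i)}] With implied constants depending only on $n$, we have, as $k\to\infty$,
\[
\P(k<K<\infty)\leq\frac{1+O(1/k)}{\Phi_k}\quad\text{and}\quad\P(K>k)\geq\frac{1-O(1/k)}{\Phi_k}.
\]
\item[\textup{(ii)}] Suppose that the trajectory through $o$ is almost surely closed. Then $w$ and $-w$ have the same distribution, and
\begin{equation}\label{eq:law}
\P(K>k)=\alpha\int_0^1t^{\alpha-1}\left(\frac{1-t}{1+t}\right)^kdt\quad\text{for all $k\geq0$.}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{example}
Formula~\eqref{eq:law} gives $\P(K=1)=2-\frac\pi2$ for $n=\frac23$, and $\P(K=1)=4\log2-2$ for $n=\frac43$. As $n\to2$, the crossing weight vanishes and the law concentrates on $K=1$.
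\end{example}

\begin{remark}
The law in part~(ii) is the same for all rapidities, all ports, and all Gibbs measures satisfying the hypothesis. Its symmetry says that there is no \emph{dimerization}: loops do not prefer either side of $o$. Without crossings and for $n>2$, by contrast, there are Gibbs measures in which loops are exponentially small and the two sides are distinguished~\cite{DGHMT}.
\end{remark}

\subsection{Related work}
The closest analog of Theorem~\ref{thm:large} is Duminil-Copin's theorem~\cite{DC} that the critical random-cluster model with $1\leq q\leq4$ has infinite correlation length; see also~\cite{DST}. Those proofs combine a parafermionic observable with the FKG inequality. Here the comparison of boundary conditions is unnecessary, because~\eqref{eq:main} holds for all of them.

For loops with crossings, Ryan~\cite{Ryan} recently treated the weight $n=2$ through the XXZ chain, and conjectured a dichotomy in $n$ for arbitrary tile weights. Related models with large $n$ were studied in~\cite{CPS}. At $n=1$, exact results are known for the connectivity of boundary points on cylinders and strips~\cite{DFZJ,PZJ}.

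Several of our tools have classical origins. Characterizing a solution of the Yang--Baxter equation by a linear equation goes back to Drinfeld and Jimbo~\cite{Drinfeld,Jimbo}. Our derivation is modeled on the first nontrivial generator of the Yangian, that is, on a nonlocal conserved current in the sense of~\cite{BF}. For loop models without crossings, such currents were related to parafermionic observables in~\cite{IWWZ}; see also~\cite{IC}. Lemma~\ref{lemma:top} consists of Whitney's formula~\cite{Whitney} and of special cases of Turaev's intersection invariants~\cite{Turaev}. We include proofs of everything that we use.

\subsection{Outline}
In Section~\ref{sec:algebra}, we construct the derivation and obtain a relation between turns and crossings. In Section~\ref{sec:winding}, we evaluate both sides of this relation in terms of winding numbers. We solve the resulting recurrences in Section~\ref{sec:proofs}, proving the three theorems above. Section~\ref{sec:open} describes what remains open.

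\section{Brauer algebra and the Yang--Baxter element}\label{sec:algebra}
In this section and the next, $D$ and $\xi$ are fixed, and we write $\P,\E$ for $\P^\xi_D,\E^\xi_D$.

\subsection{Products of tiles}
The \emph{Brauer algebra} has a basis of perfect matchings between two rows of points. Matchings are multiplied by stacking, and each closed loop that appears is erased in exchange for a factor $n$. When placed on strands $k$ and $k+1$, the tiles $\tA,\tB,\tC$ become the identity, a cup-cap $e_k$, and a transposition $s_k$. The elements
\[
R_k(u):=(1-u)+u\,e_k+\left(1-\tfrac n2\right)u(1-u)\,s_k
\]
satisfy the Yang--Baxter equation~\cite{NR,MNR}
\[
R_k(u)R_{k+1}(u+v)R_k(v)=R_{k+1}(v)R_k(u+v)R_{k+1}(u).
\]
Multiplying one such element for each cell of $D$ gives the Brauer analog of the Yang--Baxter basis element that is attached to a rectangle in~\cite[Section~2]{Gal}. Its coefficients are the partition functions for prescribed connections between boundary ports.

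Erasing loops would lose their winding numbers, so we work with this product before any loops are erased. Let $\Tcal$ be the real vector space with basis $\tA,\tB,\tC$, and let
\[
R(u):=(1-u)\,\tA+u\,\tB+\left(1-\tfrac n2\right)u(1-u)\,\tC.
\]
Configurations in $D$ form a basis of $\Tcal^{\otimes D}$. The \emph{Yang--Baxter element} of $D$ is
\begin{equation}\label{eq:Y}
Y_D:=\bigotimes_{v\in D}R(u_v)=\sum_\omega\wt(\omega)\,\omega,
\end{equation}
where $u_v:=u_{i,j}$ for a cell $v=(i,j)$.

\subsection{A derivation}
A \emph{marked tile} is a tile $\tA$ or $\tB$ in which one of the two arcs has been selected and oriented. There are eight marked tiles; let $\Tcal'$ be their linear span. For a marked tile $T$, set $t(T):=1$ if the marked arc turns left and $t(T):=-1$ if it turns right. Let $S_\tA$ and $S_\tB$ be the sums of $t(T)\,T$ over the four markings of $\tA$ and of $\tB$, respectively. Define a linear map $\partial_u:\Tcal\to\Tcal'$ by
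\begin{equation}\label{eq:partial}
\partial_u\tA:=\frac u2\,S_\tA,\qquad\partial_u\tB:=\frac{1-u}2\,S_\tB,\qquad\partial_u\tC:=-\frac{S_\tA+S_\tB}{2-n}.
\end{equation}
If the cell is drawn as a rhombus with angle $\pi u$, then $\frac u2$ and $\frac{1-u}2$ are the fractions of a full turn made by the arcs of $\tA$ and $\tB$.

\begin{lemma}\label{lemma:kernel}
For $0<u<1$, the kernel of $\partial_u$ is spanned by $R(u)$.
\end{lemma}
\begin{proof}
We have
\[
\partial_u(a\tA+b\tB+c\tC)=\left(\frac{au}2-\frac c{2-n}\right)S_\tA+\left(\frac{b(1-u)}2-\frac c{2-n}\right)S_\tB.
\]
This vanishes exactly when $(a,b,c)$ is proportional to $\left(1-u,\ u,\ (1-\frac n2)u(1-u)\right)$.
\end{proof}

We extend these maps to $\Tcal^{\otimes D}$ by the Leibniz rule: $\partial$ is the sum over $v\in D$ of $\partial_{u_v}$ applied to the tensor factor $v$. The image consists of linear combinations of configurations with one marked arc. Lemma~\ref{lemma:kernel} and~\eqref{eq:Y} give
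\begin{equation}\label{eq:dY}
\partial Y_D=0.
\end{equation}

\subsection{Turns and crossings}
For a cell $v$, let $\tau_v(\omega)$ be the number of left turns minus the number of right turns that $\gamma^+$ makes inside $v$. If $\omega$ is closed, the rotation number of the loop $\gamma^+$ is
\[
\rot(\omega)=\frac14\sum_{v\in D}\tau_v(\omega).
\]
If $\omega$ has a crossing at $v$, its two \emph{resolutions at $v$} are obtained by replacing this crossing with $\tA$ or $\tB$.

\begin{proposition}\label{prop:turn}
Let $G$ be a function of configurations in $D$ that vanishes on open configurations. Then
\begin{equation}\label{eq:turn}
\E[G\cdot\rot;\ \cl]=\frac1{2-n}\,\E\Bigg[\sum_{v:\ \omega_v=\tC}\ \sum_{\omega'}n^{\ell(\omega')-\ell(\omega)}\,G(\omega')\,\tau_v(\omega')\Bigg],
\end{equation}
where $\omega'$ runs over the two resolutions of $\omega$ at $v$.
\end{proposition}
\begin{proof}
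Define a linear functional $\Lambda$ on marked configurations as follows. If the underlying configuration is $\omega$ and its arm $\gamma^+$ traverses the marked arc in the marked direction, the value is $n^{\ell(\omega)}G(\omega)$. Otherwise the value is $0$. By~\eqref{eq:partial},
\begin{equation}\label{eq:Lambda}
\Lambda(\partial\omega)=n^{\ell(\omega)}G(\omega)\sum_{v:\ \omega_v\neq\tC}\beta_v\tau_v(\omega)-\frac1{2-n}\sum_{v:\ \omega_v=\tC}\ \sum_{\omega'}n^{\ell(\omega')}G(\omega')\tau_v(\omega'),
\end{equation}
where $\beta_v=\frac{u_v}2$ if $\omega_v=\tA$ and $\beta_v=\frac{1-u_v}2$ if $\omega_v=\tB$.

We claim that $\sum_v\beta_v\tau_v(\omega)=\rot(\omega)$ for closed $\omega$. Let $t=\pm1$ be the sign of a turn in the cell $v=(i,j)$. A turn from the horizontal to the vertical direction has $t=1$ on $\tA$ and $t=-1$ on $\tB$. In both cases,
\[
\left(\beta_v-\tfrac14\right)t=\tfrac12\left(y_j-x_i-\tfrac12\right).
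\]
For a turn from the vertical to the horizontal direction, the right hand side changes sign. Assign the value $y_j$ to motion along row $j$ and the value $x_i+\frac12$ to motion along column $i$. Then $(\beta_v-\frac14)t$ is half of the amount by which this value decreases at the turn. These decrements add up to zero along a loop, which proves the claim.

Now multiply~\eqref{eq:Lambda} by $\wt(\omega)/Z_D^\xi$, sum over $\omega$, and apply~\eqref{eq:dY}.
\end{proof}

\section{The winding relation}\label{sec:winding}
We will apply Proposition~\ref{prop:turn} to functions of $w$. The individual terms of~\eqref{eq:turn} depend on the detailed shape of the arms. We show that, taken together, they depend only on $w$ and $\Delta$.

\subsection{Signed crossings}
Suppose that $\omega$ is closed, and parametrize $\gamma:=\gamma^+$ by arc length $s\in[0,L]$. A \emph{self-crossing} is a point $v=\gamma(s)=\gamma(t)$ with $0<s<t<L$. Let $m(v)$ be the winding number of the closed curve $\gamma|_{[s,t]}$ around $o$, and set
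\[
\varepsilon(v):=\det\big(\gamma'(s),\gamma'(t)\big)\in\{\pm1\},\qquad I_m:=\sum_{v:\ m(v)=m}\varepsilon(v).
\]

Suppose instead that $\omega$ is open. Let $v$ be a point where $\gamma^+$ and $\gamma^-$ cross, with unit tangent vectors $d^+$ and $d^-$. The curve that follows $\gamma^+$ from $o$ to $v$ and returns to $o$ along $\gamma^-$ has sweep $\pi j(v)$ for an odd integer $j(v)$. We set
\[
\varepsilon(v):=\det(d^+,-d^-)\in\{\pm1\},\qquad J_j:=\sum_{v:\ j(v)=j}\varepsilon(v).
\]
In both cases, $v$ is the center of a cell containing a crossing, and we identify it with that cell.

\begin{lemma}\label{lemma:top}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] If $\omega$ is closed then $\rot(\omega)=w-\sum_{m\in\Z}I_m$.
\item[\textup{(ii)}] If $\omega$ is closed and $m\neq0$, then $I_m=\sgn(w)$ when $2m$ lies strictly between $0$ and $w$, and $I_m=0$ otherwise.
\item[\textup{(iii)}] If $\omega$ is open and $j$ is odd, then $J_j=\sgn(\Delta)$ when $j$ lies strictly between $0$ and $\Delta$, and $J_j=0$ otherwise.
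\end{enumerate}
\end{lemma}
\begin{proof}
(i) Consider the map $g(s,t):=\gamma(t)-\gamma(s)$ on the triangle $0\leq s\leq t\leq L$. Its direction extends continuously to the diagonal as $\gamma'(s)$, and to the corner $(0,L)$ as $-\gamma'(0)$. Its other zeros are the self-crossings, and the zero corresponding to $v$ has index $-\varepsilon(v)$. Traverse the boundary of the triangle counterclockwise:
\[
(0,0)\to(L,L)\to(0,L)\to(0,0).
\]
Along these three sides, the argument of $g$ changes by $2\pi\rot(\omega)$, by $-\pi w$, and by $-\pi w$. The total is $2\pi$ times the sum of the indices, which gives~(i).

(ii) Write $\gamma$ in polar coordinates centered at $o$ as $\tilde\gamma=(\rho,\varphi)$, with $\varphi$ continuous, $\varphi(0)=0$, and $\varphi(L)=\pi w$. On the same triangle, let
\[
g_m(s,t):=\tilde\gamma(t)-\tilde\gamma(s)-(0,2\pi m).
\]
Its zeros are the self-crossings with $m(v)=m$. Polar coordinates preserve orientation, so their indices add up to $-I_m$.

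On the diagonal, $g_m$ equals $(0,-2\pi m)$. At the corner $(0,L)$, it equals $(0,\pi(w-2m))$. In the interior of the side $t=L$ it lies in the open left half-plane, and in the interior of the side $s=0$ it lies in the open right half-plane. Hence the boundary of the triangle has winding number $-1$ around the origin if $0<2m<w$, winding number $1$ if $w<2m<0$, and winding number $0$ otherwise.

(iii) Extend both arms radially from $\partial D$ to a large circle of radius $R$ centered at $o$. Since $D$ is convex, this creates no new intersections. In polar coordinates, lift $\gamma^+$ to a path in the strip $[0,R]\times\R$ starting at $(0,0)$, and lift $\gamma^-$ to a path starting at $(0,\pi j)$. The intersections of these two paths are the crossings with $j(v)=j$.

Their signed number depends only on the four endpoints, so we may replace the paths by straight segments. These end at $(R,\sw(\gamma^+))$ and $(R,\pi j+\sw(\gamma^-))$. They meet if and only if $j$ and $j-\Delta$ have opposite signs, and the sign of their crossing is then $\sgn(\Delta)$.
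\end{proof}

\subsection{Resolving a crossing}
\begin{proposition}\label{prop:wind}
Let $f$ be a real function on the odd integers. Then
\begin{multline}\label{eq:wind}
\E\Bigg[\sgn(w)\bigg(Kf(w)-\sum_m\Big(\alpha f(w-2m)-(1+\alpha)f(w-4m)\Big)\bigg);\ \cl\Bigg]\\
=\alpha\,\E\Bigg[\sgn(\Delta)\sum_jf(j);\ \op\Bigg].
\end{multline}
Here $m$ runs over the integers with $2m$ strictly between $0$ and $w$, and $j$ runs over the odd integers strictly between $0$ and $\Delta$.
\end{proposition}
\begin{proof}
We use Proposition~\ref{prop:turn} with $G=f(w)$ on closed configurations and $G=0$ on open ones. Fix $\omega$ and a cell $v$ containing a crossing. We compute
\[
X_v:=\sum_{\omega'}n^{\ell(\omega')-\ell(\omega)}\,G(\omega')\,\tau_v(\omega')
\]
in each of five cases.

\smallskip\noindent\emph{Case 1: $\gamma^+$ does not visit $v$.} It does not visit $v$ in either resolution, so $X_v=0$.

\smallskip\noindent\emph{Case 2: $\omega$ is open and $\gamma^-$ does not visit $v$.} The arm $\gamma^-$ is unchanged in both resolutions. They are open, so $X_v=0$.

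\smallskip\noindent\emph{Case 3: $\omega$ is open and both arms visit $v$.} One resolution exchanges the parts of the arms beyond $v$, and is open. The other joins their initial parts into a loop through $o$, with $w=j(v)$ and $\tau_v=\varepsilon(v)$.

Consider the curve through $o$ in $\omega$, continued through $\xi$. The second resolution splits it into the new loop and one other curve. The latter is closed if and only if the original curve was closed. Thus $\ell$ increases by one for every $\xi$, and
\[
X_v=n\,\varepsilon(v)\,f(j(v)).
\]

\smallskip\noindent\emph{Case 4: $\omega$ is closed and $\gamma^+$ visits $v$ once.} If the other curve through $v$ reaches $\partial D$, then both resolutions are open. Otherwise it is a loop in $D$. In either resolution, $\gamma^+$ turns onto this loop, goes around it, and turns back into its original direction. The two turns have opposite signs, so $\tau_v=0$. In both situations, $X_v=0$.

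\smallskip\noindent\emph{Case 5: $\omega$ is closed and $v$ is a self-crossing.} Let $m=m(v)$ and $\varepsilon=\varepsilon(v)$. Let $d_1$ and $d_2$ be the directions of the first and second visits to $v$.

In one resolution, $\gamma^+$ turns from $d_1$ to $d_2$, and the part between the two visits becomes a separate loop. Then $\tau_v=\varepsilon$, the number $w$ is replaced by $w-2m$, and $\ell$ increases by one.

In the other resolution, $\gamma^+$ turns from $d_1$ to $-d_2$, traverses that part backwards, and turns from $-d_1$ to $d_2$. Then $\tau_v=-2\varepsilon$, the number $w$ is replaced by $w-4m$, and $\ell$ is unchanged. Hence
\[
X_v=\varepsilon\big(nf(w-2m)-2f(w-4m)\big).
\]

\smallskip
Since $\frac n{2-n}=\alpha$ and $\frac2{2-n}=1+\alpha$, Equation~\eqref{eq:turn} becomes
\begin{multline}\label{eq:before}
\E[f(w)\rot;\ \cl]=\E\Bigg[\sum_{m\in\Z}I_m\Big(\alpha f(w-2m)-(1+\alpha)f(w-4m)\Big);\ \cl\Bigg]\\
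+\alpha\,\E\Bigg[\sum_{j\text{ odd}}J_jf(j);\ \op\Bigg].
\end{multline}
By parts (i) and (ii) of Lemma~\ref{lemma:top},
\[
\rot=w-\sgn(w)\frac{|w|-1}2-I_0=\sgn(w)K-I_0.
\]
The term $m=0$ on the right hand side of~\eqref{eq:before} equals $-I_0f(w)$. Thus $I_0$ cancels from the two sides. Substituting the values of the other $I_m$ and of $J_j$ from Lemma~\ref{lemma:top} gives~\eqref{eq:wind}.
\end{proof}

\subsection{Two recurrences}
For $k\geq1$, let
\begin{align*}
p_k&:=\P(\cl,\ K=k),&q_k&:=\P(\op,\ N\geq k),\\
\bar p_k&:=\E[\sgn(w);\ \cl,\ K=k],&\bar q_k&:=\E[\sgn(\Delta);\ \op,\ N\geq k].
\end{align*}

\begin{corollary}\label{cor:rec}
For all $k\geq1$,
\begin{align}
kp_k-\sum_{l>k}\Big(\alpha-(1+\alpha)(-1)^{l-k}\Big)p_l&=\alpha q_k,\label{eq:rec_odd}\\
k\bar p_k+\sum_{l>k}\bar p_l&=\alpha\bar q_k.\label{eq:rec_even}
\end{align}
\end{corollary}
\begin{proof}
Let $w=2l-1$ with $l\geq1$, and let $m$ run over $1,\dots,l-1$. Then $w-2m$ takes each value $2i-1$ with $1\leq i<l$ once. The number $w-4m$ takes each value $(-1)^{l-i}(2i-1)$ with $1\leq i<l$ once: these are the integers congruent to $w$ modulo $4$ that are smaller than $w$ in absolute value. For negative $w$, all signs are reversed.

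Now apply~\eqref{eq:wind} to a function supported on $\{\pm(2k-1)\}$ with $f(2k-1)=1$. Choosing $f$ odd gives~\eqref{eq:rec_odd}, and choosing $f$ even gives~\eqref{eq:rec_even}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:sumrule}
Let
\[
H(z):=\left(\frac{1+z}{1-z}\right)^\alpha,\qquad F(z)=\sum_{i\geq1}f_iz^i:=\frac{1+z}{2\alpha}\,\big(H(z)-1\big).
\]
Since $H(z)=\exp\big(2\alpha(z+z^3/3+z^5/5+\cdots)\big)$, all $f_i$ are positive. The series $(1+\alpha F(z))/(1-z)$ equals the right hand side of~\eqref{eq:Phi}. Therefore
\begin{equation}\label{eq:Phi_f}
\Phi_k=1+\alpha(f_1+\dots+f_k),
\end{equation}
which shows that $\Phi_k$ is increasing. Set
\[
g_k:=\sum_{i=1}^k(-1)^{k-i}f_i.
\]
This is the coefficient of $z^k$ in $(H(z)-1)/(2\alpha)$, so $g_k=O(k^{\alpha-1})$.

Using $H'=2\alpha H/(1-z^2)$, we find
\[
F'(z)-\frac{\alpha F(z)}{1-z}-\frac{(1+\alpha)F(z)}{1+z}=\frac{H(z)}{1-z}-\frac{H(z)-1}{1-z}=\frac1{1-z}.
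\]
Comparing coefficients of $z^{l-1}$ gives
\begin{equation}\label{eq:dual}
lf_l-\sum_{i=1}^{l-1}\Big(\alpha-(1+\alpha)(-1)^{l-i}\Big)f_i=1\quad\text{for all $l\geq1$.}
\end{equation}

Fix $k\geq1$. For each $i\leq k$, multiply the $i$-th equation~\eqref{eq:rec_odd} by $f_i$, and add the results. For $l\leq k$, the coefficient of $p_l$ in the sum is $1$, by~\eqref{eq:dual}. For $l>k$, it is
\[
1-\Phi_k+(1+\alpha)(-1)^{l-k}g_k,
\]
by~\eqref{eq:Phi_f}. The right hand side of the sum is $\E^\xi_D[\Phi_{\min(N,k)}-1;\ \op]$. Since every configuration is either closed or open, we obtain
\begin{equation}\label{eq:truncated}
\E^\xi_D\big[\Phi_k-(1+\alpha)(-1)^{K-k}g_k;\ \cl,\ K>k\big]+\E^\xi_D\big[\Phi_{\min(N,k)};\ \op\big]=1.
\end{equation}
There are finitely many configurations in $D$. Taking $k$ larger than all values of $K$ and $N$ gives~\eqref{eq:main}.\qed

\subsection{Proof of Theorem~\ref{thm:large}}
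Let $D$ be the rectangle with $2r+1$ rows and $2r+2$ columns centered at $o$. Every point of $\partial D$ is at distance greater than $r$ from $o$.

Let $\omega$ be open. Apart from $o$, the vertical line through $o$ contains $2r$ ports of $D$. The arms meet this line only at ports, and each port is used at most once. If $\gamma^\pm$ crosses the line $c^\pm$ times, then $|\sw(\gamma^\pm)|<\frac\pi2+\pi c^\pm$. Since $c^++c^-\leq2r$, we get $|\Delta|<2r+1$, and so $N\leq r$.

Theorem~\ref{thm:main} now gives $\P^\xi_D(\op)\geq1/\Phi_r$ for every $\xi$. The same bound holds for every convex combination of these measures, and thus for every Gibbs measure. The statement about exponential tails follows from~\eqref{eq:Phi_asymp}.\qed

\subsection{Proof of Theorem~\ref{thm:law}}
Equations~\eqref{eq:rec_odd}, \eqref{eq:rec_even}, and~\eqref{eq:truncated} are linear in the measure. They therefore hold for the marginal of $\P$ on every rectangle $D$ containing $o$ in its interior. As $D$ increases to the whole plane, the event ``closed in $D$'' increases to the event $K<\infty$.

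(i) Let $\delta_k:=(1+\alpha)|g_k|/\Phi_k$. By~\eqref{eq:Phi_asymp}, $\delta_k=O(1/k)$. Since $0\leq\Phi_{\min(N,k)}\leq\Phi_k$, Equation~\eqref{eq:truncated} gives
\[
(1-\delta_k)\,\Phi_k\,\P(\cl,\ K>k)\leq1\leq(1+\delta_k)\,\Phi_k\,\big(\P(\cl,\ K>k)+\P(\op)\big).
\]
Letting $D$ increase to the plane proves~(i).

(ii) Now $\P(\op)\to0$, so $q_k\to0$ and $\bar q_k\to0$. The sequences $(p_k)$ and $(\bar p_k)$ converge in $\ell^1$ to their analogs in the plane, which we denote by the same letters. These satisfy~\eqref{eq:rec_odd} and~\eqref{eq:rec_even} with zero right hand sides, and $\sum_kp_k=1$.

We start with~\eqref{eq:rec_even}. In terms of $T_k:=\sum_{l>k}\bar p_l$, it reads
\[
kT_{k-1}=(k-1)T_k\quad\text{for $k\geq1$.}
\]
Hence $T_0=0$, and $T_k=kT_1$ for all $k\geq1$. Since $T_k\to0$, all $T_k$ vanish, and so do all $\bar p_k$. This proves that $w$ and $-w$ have the same distribution.

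Next, we show that the homogeneous equations~\eqref{eq:rec_odd} have at most one solution in $\ell^1$ with sum $1$. Let $(b_k)$ be the difference of two such solutions, and let $B(z):=\sum_{k\geq1}b_kz^k$. The function $B$ is continuous on $[-1,1]$, and $B(1)=0$. Multiplying the $k$-th equation by $z^k$ and summing, we get for $|z|<1$
\[
zB'(z)=\alpha\,\frac{zB(1)-B(z)}{1-z}+(1+\alpha)\,\frac{B(z)+zB(-1)}{1+z}.
\]
The coefficient of $z$ gives $\alpha B(1)+(1+\alpha)B(-1)=0$, so $B(-1)=0$. The differential equation is then homogeneous, and
\[
B(z)=b_1\,\frac{z(1-z)^\alpha}{(1+z)^{1+\alpha}}.
\]
As $B$ is bounded near $z=-1$, we conclude that $B=0$.

It remains to check that~\eqref{eq:law} gives a solution. Put $\theta=\theta(t):=\frac{1-t}{1+t}$, and let
\[
p_k^*:=\alpha\int_0^1t^{\alpha-1}\theta^{k-1}(1-\theta)\,dt.
\]
Summing geometric series and using $\frac{1-\theta}{1+\theta}=t$, we find
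\[
\sum_{l>k}p_l^*=\alpha\int_0^1t^{\alpha-1}\theta^k\,dt,\qquad-\sum_{l>k}(-1)^{l-k}p_l^*=\alpha\int_0^1t^{\alpha}\theta^k\,dt.
\]
In particular, $\sum_{l\geq1}p_l^*=1$. Moreover, $k\theta^{k-1}(1-\theta)=-t(1+t)\frac{d}{dt}\theta^k$. Integrating by parts, with no boundary terms for $k\geq1$, gives
\[
kp_k^*=\alpha\int_0^1\big(\alpha t^{\alpha-1}+(1+\alpha)t^\alpha\big)\theta^k\,dt=\sum_{l>k}\Big(\alpha-(1+\alpha)(-1)^{l-k}\Big)p_l^*.
\]
Thus $p_k=p^*_k$ for all $k$, which is~\eqref{eq:law}.\qed

\section{Infinite trajectories, logarithms, and other weights}\label{sec:open}
Theorem~\ref{thm:main} restricts the shape of an infinite trajectory. Since $\Phi_k$ is increasing, it has the following immediate consequence.

\begin{corollary}\label{cor:tight}
For every Gibbs measure, every rectangle $D$ containing $o$ in its interior, and every $k\geq0$, we have $\P(\op,\ N\geq k)\leq1/\Phi_k$.
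\end{corollary}
\noindent Thus the relative winding of the two ends of an infinite trajectory would have to remain tight as $D$ grows. This is very far from diffusive behavior, and it supports the following expectation from the physics literature~\cite{JRS,NSSO}.

\begin{conjecture}
For $0<n<2$ and constant $u_{i,j}$, no translation invariant Gibbs measure has infinite trajectories.
\end{conjecture}
\noindent The conjecture would make Theorem~\ref{thm:law}(ii) unconditional for these measures.

The only lossy step in the proof of Theorem~\ref{thm:large} is the deterministic bound $N\leq r$. By~\eqref{eq:main}, the predicted logarithmic decay of the probability of reaching distance $r$ is equivalent to a statement about winding alone.

\begin{question}
Consider the isotropic model in a box of size $r$ centered at $o$, with no boundary ports matched. Is the conditional expectation of $\Phi_N$, given that the configuration is open, of order $(\log r)^\alpha$?
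\end{question}

Finally, we explain where the Yang--Baxter weights are needed. Suppose that the tiles $\tA,\tB,\tC$ have arbitrary weights $\mu,\mu,\chi>0$. The proof of Proposition~\ref{prop:turn} then gives~\eqref{eq:turn} with $\frac1{2-n}$ replaced by $\frac\mu{4\chi}$. The number $I_0$ cancels in the proof of Proposition~\ref{prop:wind} only when these two constants agree. For other weights, a multiple of $\E[f(w)I_0;\ \cl]$ remains, and we do not know how to estimate it.

\begin{question}
Does Theorem~\ref{thm:large} hold, possibly with a different power of $r$, for all positive tile weights when $0<n<2$?
\end{question}

\end{document}
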